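\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\GSp{\mathrm{GSp}}\def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}}\def\Ad{\mathrm{Ad}}\def\std{\mathrm{std}}\def\sgn{\mathrm{sgn}}
\def\diag{\operatorname{diag}}\def\Re{\operatorname{Re}}
\def\o{\mathfrak{o}}\def\p{\mathfrak{p}}\def\cc{\mathfrak{c}}
\def\m{\mathbf{m}}\def\z{\mathbf{z}}\def\s{\mathbf{s}}\def\WW{\mathbb{W}}
\def\<{\langle}\def\>{\rangle}
\def\bp{\begin{pmatrix}}\def\ep{\end{pmatrix}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

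\title[Petersson norms of generic newforms on $\GSp_4$]{On Petersson norms of generic newforms on $\GSp_4$ of arbitrary level, character and infinity type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the Petersson norm of the normalized newform in any globally generic cuspidal automorphic representation of $\GSp_4$ as the adjoint $L$-value at $1$ times explicit local constants. The number field, the central character, the conductor and the archimedean components are arbitrary, and temperedness is not assumed. This removes all the auxiliary hypotheses from a theorem of Chen and Ichino.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By the Rankin--Selberg method, the Petersson norm of a normalized elliptic newform is the value at $s=1$ of its adjoint $L$-function times an elementary factor. This holds for every level, nebentypus and weight, and also for Maass forms and over number fields. Applications to congruences and to families of automorphic forms often require the formula in this generality.

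For a generic cusp form on a quasi-split group, Lapid and Mao \cite{LM} conjectured a similar formula, in which the elementary factor is replaced by regularized local integrals of matrix coefficients. For $\GSp_4$ such a formula is due to Furusawa and Morimoto \cite[Theorem 6.3]{FM}; see \cite{X1} for recent work on symplectic groups. It does not give the values of the local integrals. An explicit formula was obtained by Chen and Ichino \cite[Theorem 2.1]{CI} under four assumptions:
\begin{itemize}
\item the base field is totally real;
\item the central character is trivial;
\item the conductor is square-free;
\item each archimedean component is a (limit of) discrete series or a spherical principal series.
\end{itemize}
Later Chen \cite{Chen} proved an algebraicity statement at more general levels, and Pitale, Saha and Schmidt \cite{PSS} computed the local integral for simple supercuspidal representations. In this paper we remove all four assumptions.

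\subsection{An explicit formula for Petersson norms}

Let $k$ be a number field with adele ring $\A$. Let $\pi=\bigotimes_v\pi_v$ be an irreducible unitary globally generic cuspidal automorphic representation of $\GSp_4(\A)$, with central character $\omega$. Put $c=1$ if the lift of $\pi$ to $\GL_4$ is cuspidal (the stable case), and $c=2$ otherwise (the endoscopic case). We attach the following data to $\pi_v$.
\begin{itemize}
\item If $v$ is finite, $n$ and $e$ are the conductor exponents of the $L$-parameter of $\pi_v$ and of $\omega_v$, and $\cc_v$ is the exponent of the different. The spinor $L$-factor is $L(s,\pi_v)=\prod_{i=1}^r(1-\alpha_iq_v^{-s})^{-1}$ with $\alpha_i\neq0$.
\item If $v$ is complex, $\tau_v$ is the minimal $K$-type.
\item If $v$ is real, $(\lambda_1,\lambda_2)$ is the minimal $\U(2)$-type listed in \S\,\ref{SS:new}. We put $d=\lambda_1-\lambda_2$ and $b=\max\{0,-\lambda_2\}$.
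\end{itemize}
Let $f\in\pi$ be the normalized newform defined in \S\,\ref{SS:new}. Its finite components are the new vectors of Roberts--Schmidt \cite{RS} and Okazaki \cite{Ok}. Its archimedean components lie in minimal $K$-types and are normalized by explicit formulas for their Whittaker functions.

\begin{thm}\label{T:intro}
With respect to the Tamagawa measure,
\begin{equation}\label{E:main}
\<f,f\>=2^c\cdot\frac{L(1,\pi,\Ad)}{\xi(2)\xi(4)}\cdot\prod_vC(\pi_v),
\end{equation}
where $L(s,\pi,\Ad)$ and $\xi(s)=\prod_v\zeta_v(s)$ include the archimedean factors. For finite $v$,
\[
C(\pi_v)=q_v^{-5\cc_v}\cdot\begin{cases}
1&\text{if }n=0,\\[1mm]
\displaystyle q_v^{-n}\,\frac{\zeta_v(4)}{\zeta_v(2)}\cdot\frac{\prod_{i\le j}(1-\omega_v(\varpi_v)^{-1}\alpha_i\alpha_jq_v^{-1})^{-1}}{L(1,\pi_v,\Ad)}&\text{if }n>0,\ e=0,\\[4mm]
\displaystyle q_v^{e-n}\,\frac{\zeta_v(4)}{\zeta_v(1)}\cdot\frac{\prod_{i,j}(1-\alpha_i\bar\alpha_jq_v^{-1})^{-1}}{L(1,\pi_v,\Ad)}&\text{if }e>0.
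\end{cases}
\]
For archimedean $v$,
\[
C(\pi_v)=\begin{cases}
(\dim\tau_v)^{-1}&\text{if $v$ is complex},\\[1mm]
\displaystyle\frac{2^{-\lambda_1-b}}{d+1}\sum_{j=0}^b\binom bj^2\binom d{2j}^{-1}&\text{if $v$ is real}.
\end{cases}
\]
\end{thm}

\begin{rmk}
For $n=1$ the last quotient equals $1$, and we recover the constant $q_v^{-1-5\cc_v}\zeta_v(2)^{-1}\zeta_v(4)$ of \cite{CI}. For a real spherical principal series we get $C(\pi_v)=1$. A comparison of leading asymptotics shows that our Whittaker function is then $4$ times the one in \cite{CI}, in agreement with the constant $2^{-4}$ found there.
\end{rmk}

\begin{rmk}
By Schur's lemma, the theorem gives the norm of every vector in the minimal $K$-types. For example, let $v$ be real with $\lambda_1+\lambda_2\ne0$. If we replace our vector by the highest weight vector $\iota(X^d)$ of \S\,\ref{SS:new}, then $C(\pi_v)$ becomes $2^{-\lambda_1-b-1}(d+1)^{-1}$. For the discrete series this has the same shape as the constant of \cite{CI}, where an extremal vector is scaled as in \cite{Mo}.
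\end{rmk}

\subsection{An outline of the proof}

Chen and Ichino determine their local constants by globalizing $\pi_v$ to an endoscopic lift. This is impossible when, for instance, the $L$-parameter of $\pi_v$ is irreducible. We compute the constants locally, in three steps.
\begin{itemize}
\item We normalize the inner product on the Whittaker model of $\pi_v$ by prescribing the integrals of its matrix coefficients over the highest root subgroup. These integrals converge even if $\pi_v$ is not tempered. We then show that $\<f,f\>$ factors into these local norms. This is a form of the Lapid--Mao formula, which we prove in the generality and normalization that we need. The global argument is that of \cite[\S\,5.1]{CI}, and the same dual pair is used in \cite{FM}. The local Fourier inversion is modelled on the case of $\GL_n$ in \cite{LM} and on the unfolding of \cite{SV}.
\item At a finite place we recover the norm from these integrals. We invert the Satake transform on a subgroup $\SL_2$ if $e=0$, and use a support argument if $e>0$.
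\item At an archimedean place we identify the inner product with the usual pairing of principal series, through Jacquet integrals. We then write the minimal $K$-type Whittaker function in terms of class one Whittaker functions with shifted parameters. The shift comes from multiplying by a matrix coefficient of a finite-dimensional representation, a familiar device in the theory of Jacquet integrals (see \cite[Chapter 15]{Wa}). For other explicit formulas over $\R$, see \cite{Od}, \cite{Mo}, \cite{Is} and the account in \cite[\S\,6]{X2}.
\end{itemize}

\section{Main result}

\subsection{Notation}

Let $\psi=\psi_\Q\circ\mathrm{tr}_{k/\Q}$, where $\psi_\Q$ is the character of $\Q\backslash\A_\Q$ with real component $e^{2\pi ix}$. For finite $v$, the symbols $\o_v,\p_v,\varpi_v,q_v$ have their usual meanings and $\zeta_v(s)=(1-q_v^{-s})^{-1}$. Put $\zeta_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\zeta_\C(s)=\zeta_\R(s)\zeta_\R(s+1)=2(2\pi)^{-s}\Gamma(s)$. On $\C$ we use $|x|=x\bar x$. We write $\Delta_v=\zeta_v(2)\zeta_v(4)$ and $[H]=H(k)\backslash H(\A)$. A superscript $S$ omits the Euler factors in $S$.

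Let $G=\GSp_4$ be the similitude group of $J=\sm0{1_2}{-1_2}0$, with similitude character $\nu$, and let $G_1=\Sp_4$. Let $U$ be the group of all $\sm a*0{{}^ta^{-1}}\in G_1$ with $a$ upper unipotent, and put $\psi_U(u)=\psi(u_{12}+u_{24})$. Put $w=J^{-1}$ and $g_y=\diag(1,1,y,y)$. For $g_1,g_2\in\GL_2$ with equal determinants, let $[g_1,g_2]\in G$ act by $g_1$ on the coordinates $1,3$ and by $g_2$ on the coordinates $2,4$. Put
\[
\m(g)=[\diag(\det g,1),g],\qquad\z(x)=[\sm1x01,1_2],\qquad Z=\{\z(x)\}.
\]
Let $N_Q$ be the unipotent radical of the Klingen parabolic subgroup, and let $Q_1=\m(\GL_2)N_Q$. Let $N_j\subset\GL_j$ be the upper unipotent subgroup and $P_3\subset\GL_3$ the mirabolic subgroup. Let $x_0\in\mathrm M_{3,4}$ consist of the rows $2,4,3$ of $1_4$, in this order. The relation $x_0q=p(q)x_0$ defines an isomorphism $p:Q_1/Z\to P_3$, with $p(\m(g))=\diag(g,1)$ and $p(U)=N_3$ (cf.\ \cite[\S\,2.5]{RS}).

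Over a local field, $I(\chi)=\chi_1\times\chi_2\rtimes\sigma$ is the normalized induction of the character
\[
\chi:\diag(t_1,t_2,\nu t_1^{-1},\nu t_2^{-1})\mapsto\chi_1(t_1)\chi_2(t_2)\sigma(\nu).
\]
Induction from the maximal parabolic subgroups is written as in \cite{RS}. At an archimedean place, representations are smooth and of moderate growth, $K=G(k_v)\cap\U(4)$ and $K_1=K\cap G_1(k_v)$. We also let $T^+$ be the group of $t=\diag(t_1,t_2,t_1^{-1},t_2^{-1})$ with $t_i>0$, and write $t^\kappa=t_1^{\kappa_1}t_2^{\kappa_2}$.

\subsection{Measures}

We give $k_v$ the self-dual measure for $\psi_v$. Split groups over $k_v$ carry the measures defined by integral gauge forms, without convergence factors. For example, $dg=|\det g|^{-j}\prod dg_{ab}$ on $\GL_j(k_v)$. Adelic groups carry Tamagawa measures, and integrals over compact groups are averages. The Petersson product $\<\ ,\ \>$ is the integral over $\A^\times G(k)\backslash G(\A)$, which has volume $2$.

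\subsection{Automorphic representations of $\GSp_4$}\label{SS:aut}

Let $\pi$ be as in the introduction. By \cite{AS} and \cite[Theorem 12.1]{GT}, it has a strong lift $\Pi$ to $\GL_4(\A)$, which is the isobaric sum of $c$ distinct unitary cuspidal representations. In the factorization
\[
L^S(s,\Pi\times\Pi^\vee)=\xi^S(s)L^S(s,\pi,\std)L^S(s,\pi,\Ad),
\]
the function $L^S(s,\pi,\std)$ has order exactly $1-c$ at $s=1$, and $L^S(s,\pi,\Ad)$ is holomorphic and non-zero there.

Each $\Pi_v$ is unitary and generic, so its exponents are smaller in absolute value than some $\theta<1/2$. The Langlands classification \cite[Chapters IV, XI]{BW} then bounds every exponent $\chi$ of the unnormalized Jacquet module of $\pi_v$ along $U$:
\begin{equation}\label{E:exp}
|\chi(\m(\diag(a_1,a_2)))|\le|a_1|^{3/2-\theta}|a_2|^{1/2-\theta}\qquad(|a_1|\le|a_2|\le1).
\end{equation}
Accordingly, if $g\in G_1(k_v)$ has Cartan component $\diag(t_1,t_2,t_1^{-1},t_2^{-1})$ with $|t_1|\le|t_2|\le1$, then
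\begin{equation}\label{E:coef}
(\pi_v(g)\phi,\phi')\ll|t_1|^{2-2\theta}|t_2|\qquad(\phi,\phi'\in\pi_v).
\end{equation}
At archimedean places the implied constant is a product of continuous seminorms of $\phi$ and $\phi'$ \cite{Sun}.

\subsection{New vectors}\label{SS:new}

We specify a vector $W_v$ in the $\psi_U$-Whittaker model $\mathcal W(\pi_v)$.

\subsubsection*{Finite places}
Put $l=n-e$, and let $\mathrm K(n;e)$ be the group of $g\in G(k_v)$ with $\nu(g)\in\o^\times$ and
\[
g\in\bp\o&\o&\p^{-l}&\o\\\p^l&\o&\o&\o\\\p^n&\p^l&\o&\p^l\\\p^l&\o&\o&\o\ep.
\]
Consider the character of this group which is $\omega_v(g_{33})$ if $e>0$ and trivial if $e=0$. We use the following theorem, due to Roberts and Schmidt \cite{RS} for $e=0$ and to Okazaki \cite[Main Theorem]{Ok} in general. We have $n\ge2e$, and the eigenspace of this character in $\mathcal W(\pi_v)$ is a line. If $\psi_v$ is unramified, the line contains a vector $W$ with
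\begin{equation}\label{E:Ok}
\sum_{j\ge0}W(\diag(\varpi^j,\varpi^j,1,1))\,q^{-j(s-3/2)}=L(s,\pi_v).
\end{equation}
Let $W_v$ be the vector on this line with $W_v(\m(\diag(\varpi^{-2\cc_v},\varpi^{-\cc_v})))=1$.

\subsubsection*{Class one Whittaker functions}
Let $v$ be archimedean and $\mu\in\C^2$. Let $f^0_\mu$ be the function on $G_1(k_v)$ given by $f^0_\mu(utx)=|t_1|^{\mu_1+2}|t_2|^{\mu_2+1}$ for $u\in U$, $t\in T^+$, $x\in K_1$. Put
\begin{align*}
\Lambda(\mu)&=\zeta_v(1+\mu_1)\zeta_v(1+\mu_2)\zeta_v(1+\mu_1+\mu_2)\zeta_v(1+\mu_1-\mu_2),\\
\WW_\mu(g)&=\Lambda(\mu)\int_{U(k_v)}f^0_\mu(wug)\overline{\psi_U(u)}\,du.
\end{align*}
This is Jacquet's analogue of the $K$-Bessel function. It is entire and Weyl invariant in $\mu$ \cite{Ja}, and for no $\mu$ is it the zero function.

\subsubsection*{Complex places}
Here $\pi_v=I(\chi)$, with $\chi_i(t)=(t/|t|^{1/2})^{-\kappa_i}|t|^{s_i}$ and integers $\kappa_1\ge\kappa_2\ge0$. The minimal $K$-type $\tau_v$ has highest weight $\kappa$ on $K_1$. Let $W_v$ be the highest weight vector of $\tau_v$ whose restriction to $T^+$ is
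\[
\Psi_{\pi_v}(t)=t^\kappa\,\WW_\mu(t),\qquad\mu=(s_1,s_2)+\kappa/2.
\]

\subsubsection*{Real places}
For $m\ge2$, let $D_m$ be the discrete series of $\GL_2(\R)$ with minimal weight $m$ and central character $\sgn^m$. A generic representation is an irreducible standard module \cite{Vo}. Hence $\pi_v$ appears in the following table, where $\varepsilon\in\{0,1\}$ and $\sigma$ is a character.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
\text{Case}&\pi_v&\lambda&\\\hline
(\mathrm{PS}_\varepsilon)&\sgn^\varepsilon|\ |^{s_1}\times|\ |^{s_2}\rtimes\sigma&(\varepsilon,0)&\mu=(\varepsilon+s_1,s_2)\\
(\mathrm{PS}_2)&\sgn|\ |^{s_1}\times\sgn|\ |^{s_2}\rtimes\sigma,\quad s=s_1+s_2&(1,1)&\mu^\pm=(1\pm s_1,1\pm s_2)\\
(\mathrm{Si})&D_m|\det|^s\rtimes\sigma,\quad m=2b+\varepsilon&(b+\varepsilon,-b)&\mu=(\frac{1+\varepsilon}2+s,\frac{1-\varepsilon}2-s)\\
(\mathrm{Kl}_0)&|\ |^s\rtimes\sigma D_m&(m,0)&\mu=(1,s)\\
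(\mathrm{Kl}_1)&\sgn|\ |^s\rtimes\sigma D_m&(m,1)&\mu^\pm=(1,1\pm s)\\
(\mathrm{DS})&\text{(limit of) discrete series},\ 0\le b\le m-2&(m,-b)&\mu=(1,0)
\end{array}
\]
In Case (DS), $\lambda$ is the Blattner parameter. The limits of discrete series with $b=m-1$ belong to (Si) or $(\mathrm{PS}_1)$. Put $\kappa=(\lambda_1,|\lambda_2|)$ and
\[
\Psi_{\pi_v}(t)=\begin{cases}t^\kappa\,\WW_\mu(t)&\text{if }\lambda_2\le0,\\
2\pi s^{-1}\,t^\kappa\,(\WW_{\mu^+}(t)-\WW_{\mu^-}(t))&\text{if }\lambda_2=1.\end{cases}
\]
At $s=0$ the second expression is understood as a limit.

Identify $K_1$ with $\U(2)$ by $\sm D{-C}CD\mapsto x=D-iC$. Then $K=K_1\rtimes\<g_{-1}\>$, and $g_{-1}$ acts by $x\mapsto\bar x$. Let $\tau_\lambda$ be the representation of $\U(2)$ on homogeneous polynomials of degree $d$ given by $\tau_\lambda(x)P(X,Y)=\det(x)^{\lambda_2}P((X,Y)x)$. By Frobenius reciprocity, or by Blattner's formula in Case (DS), it occurs exactly once in $\pi_v$. So does the $K$-type which it generates. Put
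\[
P_\lambda=X^{d-2b}(X^2+Y^2)^b.
\]
Put $\eta=(-1)^{d-b}\sigma(-1)$ in the first three rows of the table, and $\eta=1$ in the others. We define
\[
W_v=\iota(P_\lambda)+\eta\,\pi_v(g_{-1})\iota(P_\lambda),
\]
where the embedding $\iota:\tau_\lambda\to\mathcal W(\pi_v)$ is scaled so that $W_v|_{T^+}=\Psi_{\pi_v}$.

\subsection{Main result}

The precise form of Theorem \ref{T:intro} is as follows.

\begin{thm}\label{T:main}
The vectors $W_v$ of \S\,\ref{SS:new} exist and are unique. If $f\in\pi$ is the cusp form with
\begin{equation}\label{E:Wf}
\int_{[U]}f(ug)\overline{\psi_U(u)}\,du=\prod_vW_v(g_v),
\end{equation}
then \eqref{E:main} holds with the constants $C(\pi_v)$ of Theorem \ref{T:intro}.
\end{thm}

\section{Local inner products}\label{S:local}

In this section we fix a place $v$, and write $F=k_v$ and $\pi=\pi_v$. Algebraic groups stand for their $F$-points.

\subsection{Fourier coefficients}\label{SS:Fourier}

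Let $V$ be a smooth representation of a group $L\ltimes N$, and let $A=N/N_0$ be a vector group, with $N_0$ normalized by $L$. Let $\ell$ be a continuous $N_0$-invariant linear form on $V$ which is an eigenvector for $L$. Let $\psi_0$ be a character of $A$ whose $L$-orbit is open.

For $\phi\in V$, the Fourier transform of $n\mapsto\ell(n\phi)$ is a tempered distribution. It depends continuously on $\phi$, and $L$-equivariantly up to a character. Every $\phi$ is a finite sum of convolutions with functions in $C_c^\infty(L)$; for archimedean $F$ this is the Dixmier--Malliavin theorem. Hence the distribution is a smooth function on the open orbit. We call its value at $\psi_0$ the \emph{$\psi_0$-coefficient} of $\ell$. As a function of $\phi$ it is an $(N,\psi_0)$-equivariant linear form, continuous by the closed graph theorem. It is an eigenvector for the stabilizer of $\psi_0$ in $L$.

\subsection{The normalized inner product}

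For an invariant inner product $(\ ,\ )$ on $\mathcal W(\pi)$, put
\[
B(W,W')=\int_F(\pi(\z(x))W,W')\,dx,\qquad
\mathcal K(W,W')=\int_{N_2\backslash\GL_2}W(\m(g))\overline{W'(\m(g))}\,|\det g|^{-1}dg.
\]
By \eqref{E:coef} the first integrand is $O(|x|^{-2+2\theta})$. So $B$ is a continuous positive semi-definite form. It is $Z$-invariant in each variable, and
\begin{equation}\label{E:Bq}
B(\pi(q)W,\pi(q)W')=|\nu(q)|\,B(W,W')\qquad(q\in Q_1).
\end{equation}

\begin{prop}\label{P:inner}
The integral $\mathcal K$ converges absolutely. There is a unique invariant inner product $\<\ ,\ \>_v$ on $\mathcal W(\pi)$ for which $B=\mathcal K$.
\end{prop}

\begin{proof}
We apply \S\,\ref{SS:Fourier} twice to $V=\pi\mathbin{\hat\otimes}\bar\pi$, with $N$ acting on the first factor and $L$ acting diagonally.

First take $A=N_Q/Z\simeq F^2$ and $L=\m(\GL_2)$, and let $B_1$ be the $\psi_U$-coefficient of $B$. The function $n\mapsto B(\pi(n)W,W)$ on $A$ is positive definite, so its Fourier transform is a positive measure of mass $B(W,W)$. The function tends to $0$ at infinity by \eqref{E:coef}, so the measure has no atom at the origin. The non-trivial characters form one $L$-orbit. Thus $B_1\ge0$ and
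\begin{equation}\label{E:step1}
B(W,W)=\int_{F^2\smallsetminus0}B_1(\pi(\m(g_\xi))W,\pi(\m(g_\xi))W)\,d\xi,
\end{equation}
where $g_\xi\in\SL_2$ has bottom row $\xi$. By \eqref{E:Bq}, the form $B_1$ is invariant under $\m(N_2)$, and $\m(\diag(a,1))$ multiplies it by $|a|^2$.

Next take $A=\m(N_2)$ and $L=\{\m(\diag(a,1))\}$. Let $B_2$ be the $\psi_U$-coefficient of $B_1$. The same reasoning gives
\begin{equation}\label{E:step2}
B_1(W,W)=B_0(W,W)+\int_{F^\times}B_2(\pi(\m(\diag(a,1)))W,\pi(\m(\diag(a,1)))W)\,|a|^{-3}da,
\end{equation}
where $B_0$ is the atom at the trivial character. In each variable, $B_0$ factors through the Jacquet module for the Siegel parabolic subgroup. The element $\m(\diag(a,1))$ is central in its Levi subgroup. By \eqref{E:exp}, translating both variables by this element makes $B_0$ of size $O(|a|^{3-2\theta-\epsilon})$ as $a\to0$, for any $\epsilon>0$. But this translation multiplies $B_0$ by $|a|^2$. Since $\theta<1/2$, we get $B_0=0$.

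By uniqueness of Whittaker functionals, $B_2(W,W')=\gamma\,W(1)\overline{W'(1)}$ with $\gamma\ge0$. In the coordinates $g=\diag(a,1)g_\xi$, the measure on $N_2\backslash\GL_2$ is $|a|^{-2}da\,d\xi$. Hence \eqref{E:step1} and \eqref{E:step2} show that $B=0$ if $\gamma=0$, and that $B=\gamma\mathcal K$ if $\gamma>0$.

It remains to exclude $B=0$. This follows from \eqref{E:Abel} and \eqref{E:support} if $F$ is non-archimedean, and from \eqref{E:B2} if $F$ is archimedean. These three identities are proved below for an arbitrary invariant inner product, without using the present proposition.
\end{proof}

\subsection{A local identity}

Let $\varphi\in\mathcal S(\mathrm M_{3,4}(F))$ and $W\in\mathcal W(\pi)$. For $h\in\GL_3$ put
\begin{align*}
T_{\varphi,W}(h)&=\int_{Z\backslash G_1}\varphi(h^{-1}x_0\,g\,g_{\det h})\,W(g\,g_{\det h})\,dg,\\
D(\varphi,W)&=\int_{G_1}\int_{\mathrm M_{3,4}}\varphi(xg)\overline{\varphi(x)}\,\<\pi(g)W,W\>_v\,dx\,dg.
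\end{align*}

\begin{lemma}\label{L:identity}
These integrals converge absolutely, and
\[
D(\varphi,W)=\int_{N_3\backslash\GL_3}|T_{\varphi,W}(h)|^2\,|\det h|^2\,dh.
\]
If $W\ne0$, then $D(\varphi,W)\ne0$ for some $\varphi$ in any dense subspace of $\mathcal S(\mathrm M_{3,4}(F))$.
\end{lemma}

\begin{proof}
In Cartan coordinates $\int|\varphi(xg)\varphi(x)|\,dx\ll|t_1t_2|^3$, and the Haar measure has density $O(|t_1|^{-4}|t_2|^{-2})$. By \eqref{E:coef}, $D$ converges absolutely and is continuous in $\varphi$.

Write $g\in Z\backslash G_1$ as $n\,[\diag(y,y^{-1}),g']\,g''$, with $n\in N_Q/Z$, $g'\in\SL_2$ and $g''$ in a maximal compact subgroup. The measure is $|y|^{-4}dn\,d^\times y\,dg'\,dg''$. The integral of $|\varphi(x_0g)|$ over $n$ and $g'$ is $O(|y|^2)$, and it decreases rapidly as $y\to0$. Moreover $B(\pi(g)W,\pi(g)W)\ll|y|^2$ by \eqref{E:Bq}. Therefore
\begin{equation}\label{E:Bochner}
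\int_{Z\backslash G_1}|\varphi(x_0g)|\,\bigl(1+\mathcal K(\pi(g)W,\pi(g)W)^{1/2}\bigr)\,dg<\infty.
\end{equation}
The function $W$ is bounded, being a local factor of the Whittaker function of a cusp form. So $T_{\varphi,W}$ converges absolutely and is continuous.

For $\xi\in F^3\smallsetminus0$ choose $h_\xi\in\SL_3$ with bottom row $\xi$. Outside a null set, every $x\in\mathrm M_{3,4}$ is uniquely of the form $h_\xi^{-1}x_0g$ with $g\in Z\backslash G_1$. Here the coordinates of $\xi$ are, up to sign, the entries of the alternating matrix $xJ\,{}^tx$. We have $dx=dg\,d\xi$, since both sides come from integral gauge forms invariant under $\SL_3\times G_1$. Hence
\[
D(\varphi,W)=\int_{F^3}\int_{(Z\backslash G_1)^2}\varphi(h_\xi^{-1}x_0g_1)\overline{\varphi(h_\xi^{-1}x_0g_2)}\,B(\pi(g_1)W,\pi(g_2)W)\,dg_1\,dg_2\,d\xi.
\]
Replace $B$ by $\mathcal K$. By \eqref{E:Bochner} we may integrate over $g_1$ and $g_2$ first. This gives
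\[
D(\varphi,W)=\int_{F^3}\int_{N_2\backslash\GL_2}|W_\xi(\m(g))|^2|\det g|^{-1}dg\,d\xi,\qquad W_\xi(q)=\int_{Z\backslash G_1}\varphi(h_\xi^{-1}x_0g_1)W(qg_1)\,dg_1.
\]
Conjugation by $q\in Q_1$ multiplies the measure on $Z\backslash G_1$ by $|\nu(q)|^{-1}$. So $T_{\varphi,W}(p(q)h_\xi)=|\nu(q)|^{-1}W_\xi(q)$. For $h=\diag(g,1)h_\xi$ we have $dh=|\det g|^{-1}dg\,d\xi$, and the identity follows.

Finally, $g\mapsto x_0g$ embeds $Z\backslash G_1$ as a locally closed submanifold. So if $W\neq0$, then $T_{\varphi,W}\ne0$ for some $\varphi$. The last assertion now follows from the continuity of $D$.
\end{proof}

\section{Siegel--Weil formula}\label{S:SW}

We realize the Weil representation $\Omega$ of $G_1\times\mathrm O_{3,3}$ on $\mathcal S(\mathrm M_{3,4}(\A))$, with $G_1$ acting by right translation. It preserves the $L^2$-product. The representation $\Omega\otimes\bar\Omega$ extends to the Weil representation of $\Sp_8\times\mathrm O_{3,3}$ on $\mathcal S(\mathrm M_{3,8}(\A))$, where $\Sp_8\supset G_1\times G_1$ is the isometry group of $J\oplus(-J)$. At archimedean places we use only polynomials times the standard Gaussian.

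Let $K'$ be the standard maximal compact subgroup of $\mathrm O_{3,3}(\A)$, or its conjugate by a diagonal similitude. Let $\Phi\in\mathcal S(\mathrm M_{3,8}(\A))$ be $K'$-invariant. The regularized theta integral of $\Phi$ is the Eisenstein series given for $\Re s\gg0$ by
\[
\mathcal E(g;s,\Phi)=\int_{[\GL_3]}|\det a|^{s+3}\sum_{(x_1,x_2)}\Phi(a(x_1,x_2)g)\,da.
\]
The sum runs over $(x_1,x_2)\in\mathrm M_{3,8}(k)$ of rank $3$ with $x_1J\,{}^tx_1=x_2J\,{}^tx_2$; see \cite[\S\,5.5]{KR} and \cite[\S\,3.2]{CI}. Let $E(g;s,\Phi)$ be the Siegel Eisenstein series of the standard section determined by $F_\Phi(g,\frac12)=\int_{\mathrm M_{3,4}(\A)}\Phi((x,x)g)\,dx$.

Write $\mathcal E_j$ for the Laurent coefficients of $\mathcal E$ at $s=1$, where the pole is at most double. Write $E_j$ for those of $E$ at $s=\frac12$, where the pole is at most simple. Over any number field, \cite[Theorem 1.1]{GQT} states that
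\begin{equation}\label{E:SW}
\mathcal E_{-2}=E_{-1},\qquad\mathcal E_{-1}=E_0+R_1+R_2.
\end{equation}
Here $R_1$ is a residue at $s=\frac12$ of a Siegel Eisenstein series, and $R_2$ is a Laurent coefficient of a regularized theta integral for $\mathrm O_{2,2}$.

For $f\in\pi$ and an automorphic form $\mathcal F$ on $\Sp_8(\A)$, put
\[
\mathcal P(\mathcal F,f)=\int_{[G_1]^2}\mathcal F(g_1,g_2)f(g_1)\overline{f(g_2)}\,dg_1\,dg_2.
\]
Let $\<\ ,\ \>_1$ be the inner product over $[G_1]$. Let $F$ be a holomorphic section with Siegel Eisenstein series $E(s,F)$, and suppose that all data are unramified and normalized outside $S$. The doubling method \cite{PSR} gives
\begin{equation}\label{E:doubling}
\mathcal P(E(s,F),f)=\frac{L^S(s+\frac12,\pi,\std)}{\Delta^S\,\xi^S(s+\frac52)\xi^S(2s+1)\xi^S(2s+3)}\int_{G_1(k_S)}F((g,1),s)\,\<\pi(g)f,f\>_1\,dg.
\end{equation}
At each place $F((g,1),s)\ll|t_1t_2|^{\Re s+5/2}$ by \cite[Proposition 6.4]{PSR}. So by \eqref{E:coef} the integral converges absolutely near $s=\frac12$.

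\begin{lemma}[{cf.\ \cite[\S\,5.1]{CI}}]\label{L:SW}
The function $\mathcal P(\mathcal E(s,\Phi),f)$ has a pole of order at most $c$ at $s=1$, and $\mathcal P(\mathcal E_{-c},f)=\mathcal P(E_{1-c},f)$.
\end{lemma}

\begin{proof}
For $c=2$ this is the first identity in \eqref{E:SW}. Let $c=1$. By \eqref{E:doubling}, $\mathcal P(\cdot,f)$ kills $E_{-1}$ and $R_1$. The number $\mathcal P(R_2,f)$ is a Laurent coefficient of an integral of products of theta lifts of $f$ to $\mathrm O_{2,2}$. So it suffices to show that these lifts vanish.

The lift to $\mathrm O_{1,1}$ vanishes, because otherwise the standard Satake parameters of $\pi_v$ would include $q_v$ for almost all $v$, contrary to $\theta<1/2$. A non-zero lift to $\mathrm O_{2,2}$ would therefore be cuspidal. It would give $L^S(s,\pi,\std)=\xi^S(s)L^S(s,\sigma_1\times\sigma_2)$ with unitary cuspidal representations $\sigma_i$ of $\GL_2(\A)$. This function has a pole at $s=1$, which contradicts $c=1$.
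\end{proof}

\section{Proof of Main Theorem}

\subsection{Crude form of the formula}

\begin{prop}\label{P:crude}
Let $f\in\pi$ be any non-zero $K$-finite vector whose Whittaker function factors as in \eqref{E:Wf}. Suppose that $W_v$ is spherical with $W_v(1)=1$ for almost all $v$. Then for all sufficiently large $S$,
\[
\<f,f\>=2^c\cdot\frac{L^S(1,\pi,\Ad)}{\Delta^S}\cdot\prod_{v\in S}\<W_v,W_v\>_v.
\]
\end{prop}

\begin{proof}
Take $S$ so large that all data are unramified outside $S$ and $\A^\times=k^\times k_S^\times\prod_{v\notin S}\o_v^\times$. Let $\varphi=\bigotimes\varphi_v$, where $\varphi_v$ is the characteristic function of $\mathrm M_{3,4}(\o_v)$ for $v\notin S$, and $D_v=D(\varphi_v,W_v)\ne0$ for $v\in S$. With the standard $K'$, put
\[
\Phi=\int_{K'}\Omega(k')\varphi\otimes\overline{\Omega(k')\varphi}\,dk'.
\]

\emph{Step 1: passage to similitudes.} Let $\mathcal C$ be a set of representatives for $k_S^\times/k_S^{\times2}$ with archimedean components $\pm1$. For $y\in\mathcal C$ put $f^y=\pi(g_y)f$ and $\Phi^y(x_1,x_2)=|y|^6\Phi(x_1g_y,x_2g_y)$. Then $\Phi^y$ is invariant under the conjugate of $K'$ by a diagonal similitude, and
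\[
F_{\Phi^y}((g,1),\tfrac12)=(\Omega(g_y^{-1}gg_y)\varphi,\varphi).
\]
Define
\[
\mathcal Z(s)=\frac2{|\mathcal C|}\sum_{y\in\mathcal C}|y|^{3(s-1)/2}\,\mathcal P(\mathcal E(s,\Phi^y),f^y).
\]
For $g\in G(k_S)$ we have $\<\pi(g)f,f\>=\frac2{|\mathcal C|}\sum_y\<\pi(g_yg)f,\pi(g_y)f\>_1$. Let $L^*\ne0$ be the leading coefficient of $L^S(s,\pi,\std)$ at $s=1$. Lemma \ref{L:SW} and \eqref{E:doubling} give
\begin{equation}\label{E:first}
\lim_{s\to1}(s-1)^c\mathcal Z(s)=\frac{L^*}{\Delta^S\xi^S(2)\xi^S(3)\xi^S(4)}\cdot\<f,f\>\prod_{v\in S}\frac{D_v}{\<W_v,W_v\>_v}.
\end{equation}

\emph{Step 2: unfolding.} This is Jiang's computation \cite{Ji}, which we arrange as an integral over $\GL_3$. Let $s$ be real and large, and put
\[
H(a,y)=|\det(a)^2y^3|^{(s+3)/2}\int_{[G_1]^2}\sum_{(x_1,x_2)}\Phi(ax_1g_1g_y,ax_2g_2g_y)f(g_1g_y)\overline{f(g_2g_y)}\,dg_1\,dg_2.
\]
This is an automorphic function on $(\GL_3\times\GL_1)/\{(z^{-1},z^2)\}$. The map $h\mapsto(h^{-1},\det h)$ is an isomorphism from $\GL_3$ onto this group. We have
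\[
\mathcal Z(s)=\frac2{|\mathcal C|}\sum_y\int_{[\GL_3]}H(a,y)\,da=\int_{[\GL_3]}H(h^{-1},\det h)\,dh.
\]
Indeed, both expressions are invariant integrals, and they agree on functions of $|\det(a)^2y^3|$.

Since $\Phi$ is an average of tensors $\varphi\otimes\bar\varphi$, it suffices to unfold such a tensor. We sort the terms by $\Xi=x_1J\,{}^tx_1$. If $\Xi=0$, the stabilizer of $x_1$ in $G_1$ is $G_1$ itself or has the unipotent radical of a maximal parabolic subgroup as a normal subgroup. These terms vanish by cuspidality. The non-zero $\Xi$ form one $\GL_3(k)$-orbit, and $\Xi_0=x_0J\,{}^tx_0$ has stabilizer $P_3(k)$. For $j=2,3$ put
\[
\vartheta_j(h)=\int_{[G_1]}\ \sum_{xJ\,{}^tx=\Xi_0,\ \operatorname{rank}x=j}\varphi(h^{-1}x\,g\,g_{\det h})f(g\,g_{\det h})\,dg.
\]
In $\vartheta_2$ the last row of $x$ is zero, so two such matrices never form a pair of rank $3$. We are left with the integral of $|\det h|^{(s+3)/2}(\vartheta_3\bar\vartheta_3+\vartheta_3\bar\vartheta_2+\vartheta_2\bar\vartheta_3)$ over $P_3(k)\backslash\GL_3(\A)$.

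By Witt's theorem the matrices in $\vartheta_3$ form the orbit $x_0G_1(k)$. Hence for $q\in Q_1(\A)$,
\[
\vartheta_3(p(q)h)=|\nu(q)|^{-1}\int_{Z(\A)\backslash G_1(\A)}\varphi(h^{-1}x_0\,g\,g_{\det h})\int_{[Z]}f(zq\,g\,g_{\det h})\,dz\,dg.
\]
So $\vartheta_3$ is cuspidal on $P_3$, and its Whittaker coefficient is $\prod_vT_{\varphi_v,W_v}$. On the other hand, $\vartheta_2$ is left invariant under the adelic points of the unipotent radical of $P_3$. Thus the cross terms vanish, and Parseval's formula for the Fourier expansion of $\vartheta_3$ yields
\begin{gather*}
\mathcal Z(s)=\frac1{\operatorname{Res}_{s=1}\xi^S(s)}\prod_{v\in S}\mathcal Z_v(s)\prod_{v\notin S}\zeta_v(1)\mathcal Z_v(s),\\
\mathcal Z_v(s)=\int_{K'_v}\int_{N_3(k_v)\backslash\GL_3(k_v)}|T_{\Omega(k')\varphi_v,W_v}(h)|^2|\det h|^{(s+3)/2}\,dh\,dk'.
\end{gather*}
The residue and the factors $\zeta_v(1)$ come from the Tamagawa measure on $\GL_3(\A)$.

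\emph{Step 3: comparison.} For $v\notin S$, $\mathcal Z_v(s)$ is Jiang's unramified integral. It is unchanged by unitary twists, so we may assume $\omega_v=1$. By \cite[Theorem 3.3.3]{Ji}, with the measures of \cite[\S\,4.3]{CI},
\[
\zeta_v(1)\mathcal Z_v(s)=\frac{L(\frac{s+1}2,\Pi_v\times\Pi_v^\vee)}{\Delta_v^2\,\zeta_v(2)\zeta_v(3)\zeta_v(2s+2)}.
\]
Let $v\in S$. The operator $\Omega(k')$ is unitary and commutes with $G_1$, so Lemma \ref{L:identity} gives $\mathcal Z_v(1)=D_v$. The integrand of $\mathcal Z_v(s)$ is non-negative, and the integral converges for $s=1$ and for large $s$. Hence it is holomorphic for $\Re s>1$ and tends to $D_v$ as $s\downarrow1$. Therefore
\[
\lim_{s\to1}(s-1)^c\mathcal Z(s)=\frac{2^c\,L^*\,L^S(1,\pi,\Ad)}{(\Delta^S)^2\xi^S(2)\xi^S(3)\xi^S(4)}\prod_{v\in S}D_v.
\]
Comparing this with \eqref{E:first} proves the proposition.
\end{proof}

\subsection{The local constants}

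Theorem \ref{T:main} follows from Proposition \ref{P:crude} and the next proposition, which is proved in \S\,\ref{S:finite} and \S\,\ref{S:infinite}.

\begin{prop}\label{P:local}
For every place $v$, the vector $W_v$ of \S\,\ref{SS:new} exists and is unique, and
\[
\<W_v,W_v\>_v=C(\pi_v)\cdot\frac{L(1,\pi_v,\Ad)}{\Delta_v}.
\]
\end{prop}

\section{Calculation of local norms: non-archimedean cases}\label{S:finite}

We drop the subscript $v$. First we reduce to unramified $\psi$. Put $g_0=\diag(\varpi^{-2\cc},\varpi^{-\cc})$ and $W'(g)=W(\m(g_0)g)$. This is the normalized new vector for the unramified character $\psi'(x)=\psi(\varpi^{-\cc}x)$. The substitution $g\mapsto g_0g$ and the change of measures give $\mathcal K_\psi(W,W)=q^{-4\cc-3\cc/2}\mathcal K_{\psi'}(W',W')$. For a fixed inner product, $B_\psi=q^{-\cc/2}B_{\psi'}$. Hence $\<W,W\>=q^{-5\cc}\<W',W'\>$.

From now on $\cc=0$. The group $\GL_2(\o)$ has volume $\zeta(1)^{-1}\zeta(2)^{-1}$. Write
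\[
W(\m(\diag(\varpi^{\ell_1},\varpi^{\ell_2})))=q^{-(3\ell_1+\ell_2)/2}c_\ell,\qquad|\ell|=\ell_1+\ell_2.
\]
Since $W$ is $U(\o)$-invariant, $c_\ell=0$ unless $\ell_1\ge\ell_2\ge0$. Let $s_\ell$ denote the Schur polynomial. Put $a_i=q^{-1/2}\alpha_i$ for $i\le r$ and $a_i=0$ for $r<i\le4$, so that $|a_i|<1$.

\subsection{Unramified central character}

After an unramified unitary twist we may assume $\omega=1$. Cheng \cite[Theorem 1.1]{Cheng} computed the Rankin--Selberg integral of $W$ against an unramified representation $\tau$ of $\GL_2$. It equals $L(s,\pi\times\tau)/L(2s,\tau,\wedge^2)$. By the Iwasawa decomposition, this says that
\begin{equation}\label{E:Cheng}
\Theta(x_1,x_2):=\sum_\ell c_\ell\,q^{-|\ell|/2}s_\ell(x_1,x_2)=(1-q^{-1}x_1x_2)\prod_{i,j}(1-a_ix_j)^{-1}.
\end{equation}

For $j\ge0$ put $\phi_j=(\pi(\m(\varpi^j1_2))W,W)$ and $A_j=B(\pi(\m(\varpi^j1_2))W,W)$. Modulo the center, $\m(\varpi^j1_2)=[\diag(\varpi^j,\varpi^{-j}),1_2]$. The vector $W$ is fixed by $[g,1_2]$ for all $g\in\SL_2(F)\cap\sm\o{\p^{-n}}{\p^n}\o$. The Cartan decomposition for this maximal compact subgroup gives
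\[
A_j=q^n\Bigl(\phi_j+(1-q^{-1})\sum_{i\ge1}q^i\phi_{i+j}\Bigr).
\]
Here $\sum_iq^i|\phi_i|<\infty$ by \eqref{E:coef}. For $i\ge1$, the coefficient of $\phi_i$ in $\sum_{j\ge1}A_j$ is $q^{n+i-1}$. Hence
\begin{equation}\label{E:Abel}
q^n(W,W)=A_0-(q-1)\sum_{j\ge1}A_j.
\end{equation}

Now take the normalized inner product, so that $B=\mathcal K$. Regard $x_1,x_2$ as the eigenvalues of an element of $\U(2)$, and put $\delta=x_1x_2$. By the orthogonality of characters,
\[
\zeta(1)\zeta(2)A_j=\sum_\ell q^{-|\ell|-2j}c_{\ell+(j,j)}\overline{c_\ell}=q^{-j}\int_{\U(2)}|\Theta|^2\delta^{-j}.
\]
We have $1-(q-1)\sum_{j\ge1}(q\delta)^{-j}=(1-\delta^{-1})/(1-q^{-1}\delta^{-1})$. Also $\{\bar a_i\}=\{a_i\}$, since $\pi$ is unitary and self-dual. Thus \eqref{E:Cheng} and \eqref{E:Abel} give
\[
q^n\zeta(1)\zeta(2)\<W,W\>=\int_{\U(2)}\frac{(1-q^{-1}\delta)(1-\delta^{-1})}{\prod_{i,j}(1-a_ix_j)(1-a_ix_j^{-1})}.
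\]
Averaging over $x\mapsto x^{-1}$ replaces the numerator by $\frac12(1+q^{-1})|1-\delta|^2$. The Weyl measure of $\U(2)$ times $\frac12|1-\delta|^2$ is the Weyl measure of the compact group $\mathrm{SO}(4)$. Therefore
\[
\<W,W\>=\frac{q^{-n}}{\zeta(2)^2}\int_{\mathrm{SO}(4)}\prod_{i=1}^4\det(1-a_ig)^{-1}dg.
\]
Expand the integrand by Cauchy's identity. An irreducible polynomial representation of $\GL_4$ has a line of $\mathrm{SO}(4)$-invariants if the four parts of its highest weight have the same parity, and has no invariants otherwise. The sum of the Schur polynomials in $a$ over partitions with even parts is $\prod_{i\le j}(1-a_ia_j)^{-1}$ \cite[I.5, Example 5]{Mac}. Hence
\[
\<W,W\>=\frac{q^{-n}}{\zeta(2)^2}\cdot\frac{1+a_1a_2a_3a_4}{\prod_{i\le j}(1-a_ia_j)}.
\]
If $n=0$, then $a_1a_2a_3a_4=q^{-2}$ and this equals $L(1,\pi,\Ad)/\Delta$. If $n>0$, then $a_4=0$. This proves Proposition \ref{P:local} for $e=0$.

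\subsection{Ramified central character}

Let $e>0$, so that $l=n-e\ge1$. We first find $c_\ell$ by the Hecke recursion, as Miyauchi \cite{Mi} does for $\GL_n$. The group $\mathrm K(n;e)$ has an Iwahori factorization $N^+M(\o)N^-$ with respect to the Klingen parabolic subgroup, where $N^+=\mathrm K(n;e)\cap N_Q$. Let $t=\diag(\varpi,1)$ or $\varpi1_2$. Then $\m(t)^{-1}N^-\m(t)\subset N^-$. So the projection of $\pi(\m(t))W$ to the eigenspace $\C W$ is
\[
\int_{N^+}\int_{\GL_2(\o)}\pi(u\,\m(xt))W\,dx\,du.
\]
When we evaluate at $\m(g)$ with $g$ integral, the average over $N^+$ has no effect. What remains is the usual Hecke operator on $\GL_2$. So there are $\beta_1,\beta_2\in\C$ such that for all $\ell_1\ge\ell_2\ge0$,
\[
c_{\ell+(1,0)}+c_{\ell+(0,1)}=(\beta_1+\beta_2)c_\ell,\qquad c_{\ell+(1,1)}=\beta_1\beta_2c_\ell.
\]
These are Pieri's rules, so $c_\ell=s_\ell(\beta_1,\beta_2)$. By \eqref{E:Ok}, the non-zero $\beta_i$ are exactly the $\alpha_i$. Cauchy's identity gives
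\[
\mathcal K(W,W)=\zeta(1)^{-1}\zeta(2)^{-1}\prod_{i,j}(1-a_i\bar a_j)^{-1}.
\]

Next let $x\notin\p^{-l}$. Choose a unit $u$ with $u-1\in\p^{e-1}$ and $\omega(u)\ne1$, and put $y=(1-u)/x\in\p^n$. The elements
\[
g=[\sm u0y1,\diag(u,1)],\qquad g'=[\sm10yu,\diag(u,1)]
\]
lie in $\mathrm K(n;e)$ and satisfy $\z(x)g=g'\z(x)$. They act on $W$ by $1$ and by $\omega(u)$, respectively. Hence $(\pi(\z(x))W,W)=0$. Since $\z(\p^{-l})$ fixes $W$, we obtain
\begin{equation}\label{E:support}
B(W,W)=q^{l}\,(W,W).
\end{equation}
Thus $\<W,W\>=q^{e-n}\mathcal K(W,W)$, which is Proposition \ref{P:local} for $e>0$.

\section{Calculation of local norms: archimedean cases}\label{S:infinite}

We again drop the subscript $v$. The function $\Psi_\pi$ is not identically zero. When $F=\R$ and $\lambda_2=1$, this is seen by applying the Casimir operator minus its eigenvalue on $\WW_{\mu^-}$. The two eigenvalues differ by a non-zero constant times $s$, so this sends $s^{-1}(\WW_{\mu^+}-\WW_{\mu^-})$ to a non-zero multiple of $\WW_{\mu^+}$. Since $W$ is required to lie on a given line, it is unique if it exists.

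\subsection{Jacquet integrals}

For $f\in I(\chi)$, put $W_f(g)=\int_Uf(wug)\overline{\psi_U(u)}\,du$. This integral has an entire continuation in $\chi$. The form $f\mapsto W_f(1)$ spans the space of continuous Whittaker functionals on $I(\chi)$ \cite[Theorem 15.4.1]{Wa}. By exactness of the Whittaker functor \cite{CHM}, it is non-zero on any generic subrepresentation.

Choose an embedding $\pi\subset I(\chi)$, and put $\chi^*=\bar\chi^{-1}$. For $f\in I(\chi)$ and $f'\in I(\chi^*)$ define the invariant pairing
\[
\{f,f'\}=\int_Uf(wu)\overline{f'(wu)}\,du=\frac{\zeta(1)^2}\Delta\int_{K_1}f(x)\overline{f'(x)}\,dx.
\]
The constant is given by the Gindikin--Karpelevich formula. The pairing exhibits $\pi$ as a quotient of $I(\chi^*)$. By uniqueness, $W_{f'}\in\mathcal W(\pi)$ for all $f'\in I(\chi^*)$.

\begin{lemma}\label{L:Jacquet}
For $f\in\pi$ and $f'\in I(\chi^*)$ we have $\<W_f,W_{f'}\>=\{f,f'\}$.
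\end{lemma}

\begin{proof}
The formula $(W_f,W_{f'})=\{f,f'\}$ defines a non-zero multiple of an invariant inner product on $\mathcal W(\pi)$. Let $B,B_1,B_2$ be the associated forms from \S\,\ref{S:local}. It suffices to prove that
\begin{equation}\label{E:B2}
B_2(W_f,W_{f'})=W_f(1)\overline{W_{f'}(1)}
\end{equation}
when $f'$ is supported in the open Bruhat cell and $\phi(u)=f'(wu)$ has compact support.

Write $|\chi_1|=|\ |^{r_1}$. Then $r_1\ge-2\theta>-1$ by \eqref{E:exp}, and $f(w\z(x))\ll|x|^{-2-r_1}$. So $\ell_0(f)=\int_Ff(w\z(x))\,dx$ is a continuous linear form on all of $I(\chi)$. It is an eigenvector for the lower triangular subgroup of $\m(\GL_2)$, under which $\psi_U|_{N_Q}$ has an open orbit. Let $\ell_1$ be the $\psi_U$-coefficient of $\ell_0$ along $N_Q/Z$. Let $\ell_2$ be the $\psi_U$-coefficient of $\ell_1$ along $\m(N_2)$. Then $\ell_2$ is a continuous Whittaker functional on $I(\chi)$. On sections supported in the open cell it agrees with the Jacquet integral. Hence $\ell_2(f)=W_f(1)$ for all $f$.

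Since $Z$ is central in $U$, we have $B(W_f,W_{f'})=\int_U\overline{\phi(u)}\,\ell_0(\pi(u)f)\,du$. Conjugation by $U$ preserves $\psi_U$, so we may take the two coefficients under the integral sign. We get $B_2(W_f,W_{f'})=\ell_2(f)\int_U\overline{\phi(u)}\psi_U(u)\,du$, which is \eqref{E:B2}.
\end{proof}

We use the lemma in the following way. Suppose that $f\in\pi\subset I(\chi)$ lies on the line prescribed for $W$ in \S\,\ref{SS:new}. Let $f'\in I(\chi^*)$ have the same restriction to $K$. Suppose that there are constants $A,A'$ with $AW_f=A'W_{f'}=\Psi_\pi$ on $T^+$. The $K$-type has multiplicity one, so $W_f$ and $W_{f'}$ are proportional. Hence $W$ exists, $W=AW_f=A'W_{f'}$, and
\begin{equation}\label{E:recipe}
\Delta\,\<W,W\>=A\overline{A'}\,\zeta(1)^2\int_{K_1}|f(x)|^2dx.
\end{equation}

\subsection{Complex places and Case $(\mathrm{PS}_\varepsilon)$}

For integers $\kappa_1\ge\kappa_2\ge0$ and $g=\sm**CD\in G_1$, put
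\[
M_\kappa(g)=C_{11}^{\kappa_1-\kappa_2}(\det C)^{\kappa_2}.
\]
This is a matrix coefficient, between unit highest and lowest weight vectors, of the algebraic representation of highest weight $\kappa$. It satisfies $M_\kappa(utg)=t^{-\kappa}M_\kappa(g)$ and $M_\kappa(wut)=t^\kappa$ for $u\in U$ and diagonal $t$. So $f=M_\kappa f^0_\mu$ lies in a principal series of $G_1$, and
\begin{equation}\label{E:shift}
\Lambda(\mu)\,W_f(t)=t^\kappa\,\WW_\mu(t)\qquad(t\in T^+).
\end{equation}
This is clear where the integrals converge, and it extends meromorphically in $\mu$.

Let $F=\C$, or let $\pi$ be of type $(\mathrm{PS}_\varepsilon)$, with $\kappa$ and $\mu$ as in \S\,\ref{SS:new}. Then $f$ extends to a vector of $\pi=I(\chi)$ on the prescribed line. Let $\mu^*$ be obtained from $\mu$ by replacing $s_i$ with $-\bar s_i$. Since $\pi$ is unitary, $\chi^*$ is Weyl conjugate to $\chi$. The conjugating element fixes the restriction of $\chi$ to the diagonal elements of $K$, and in the present cases this forces it to fix $\kappa$. So $\WW_{\mu^*}=\WW_\mu$. Thus \eqref{E:recipe} applies with $A=\Lambda(\mu)$ and $A'=\Lambda(\mu^*)$. Root by root,
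\[
\zeta(1)^2\Lambda(\mu)\overline{\Lambda(\mu^*)}=L(1,\pi,\Ad).
\]
By Schur orthogonality, $\int_{K_1}|M_\kappa|^2$ equals $(\dim\tau)^{-1}$ for $F=\C$, and $4^{-\varepsilon}$ in Case $(\mathrm{PS}_\varepsilon)$. This proves Proposition \ref{P:local} in these cases.

\subsection{Functional equations at a real place}

From now on $F=\R$ and $\zeta=\zeta_\R$. We use the relations
\[
\zeta(1)=1,\qquad\zeta(z+2)=\frac z{2\pi}\zeta(z),\qquad\zeta(2m)=2^{m-1}\zeta_\C(m).
\]
For $x=D-iC\in\U(2)$ we have $C=\frac i2(x-\bar x)$ and $\bar x={}^tx^{-1}$. Let $N(P)$ be the mean of $|P|^2$ over the unit sphere of $\C^2$. Monomials are orthogonal and $N(X^{d-j}Y^j)=(d+1)^{-1}\binom dj^{-1}$. So the constant in Theorem \ref{T:intro} is
\[
C(\pi)=2^{-\lambda_1-b}N(P_\lambda).
\]

Let $\phi$ be a $\U(2)$-finite function on $\U(2)$, and let $\s\in\C^2$. Extend $\phi$ to $G_1$ by $utx\mapsto t^{\s+(2,1)}\phi(x)$, and let $J_\s(\phi)$ be its Jacquet integral, a function on $G_1$. To the two simple roots we attach a reflection, a coordinate and a rotation group:
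\begin{align*}
w_1\s&=(s_2,s_1),&z_1&=s_1-s_2,&r_1(\vartheta)&=\sm{\cos\vartheta}{\sin\vartheta}{-\sin\vartheta}{\cos\vartheta},\\
w_2\s&=(s_1,-s_2),&z_2&=s_2,&r_2(\vartheta)&=\diag(1,e^{i\vartheta}).
\end{align*}
For $\gamma\in\{1,2\}$, we say that $\phi$ has \emph{$\gamma$-weight} $j$ if $\phi(r_\gamma(\vartheta)x)=e^{ij\vartheta}\phi(x)$. Jacquet's functional equation \cite{Ja} says that in this case
\begin{equation}\label{E:FE}
\zeta(1+z_\gamma+j)\,J_\s(\phi)\ \text{ is entire in $\s$ and invariant under }\s\mapsto w_\gamma\s.
\end{equation}
Indeed, integrate first over the simple root subgroup. The resulting integral on $\SL_2$ is
\[
y^{(1-z)/2}\int_\R\frac{(x-i)^j\,e^{-2\pi ixy}}{(x^2+1)^{(1+z+j)/2}}\,dx=\frac{(-i)^j\pi^{-j/2}}{\zeta(1+z+j)}\,W_{j/2,z/2}(4\pi y)\qquad(y>0),
\]
and the classical Whittaker function $W_{j/2,z/2}$ is entire and even in $z$.

Thus $J_\s(\phi)=\varrho_j(z_\gamma)J_{w_\gamma\s}(\phi)$, where $\varrho_j(z)=\zeta(1-z+j)/\zeta(1+z+j)$. Note that $\varrho_{-j}=(-1)^j\varrho_j$. We also record a special case of \eqref{E:FE}. Let $m\ge2$ and $z_\gamma=1-m$, and let $\phi$ have $\gamma$-weight $j\equiv m\pmod2$. Then
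\begin{equation}\label{E:DS}
\begin{cases}
J_\s(\phi)=0&\text{if }j<m,\\
J_{w_\gamma\s}(\phi)=0&\text{if }j=-m,\\
\zeta(2)J_\s(\phi)=\zeta(2m)J_{w_\gamma\s}(\phi)&\text{if }j=m.
\end{cases}
\end{equation}

\begin{lemma}\label{L:rankone}
Suppose that $R$ has $\gamma$-weight $0$ and that $p\pm ip'$ have $\gamma$-weights $\pm1$. Let $a\ge0$ be an integer, and let $z=z_\gamma$ be in general position. Then $J_\s(Rp^a)=J_{w_\gamma\s}(R\,h(p,p'))$, where $h$ is a homogeneous polynomial of degree $a$ with
\[
h(0,1)=\frac{i^a\,\zeta_\C(1-z)}{\zeta(2-z-a)\,\zeta(1+z+a)}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:FE} we may take $h=2^{-a}\sum_j\binom aj\varrho_{2j-a}(z)(p+ip')^j(p-ip')^{a-j}$. Put $y=(1-z-a)/2$. The Chu--Vandermonde identity gives
\[
h(0,1)=\frac{\pi^z}{(2i)^a}\sum_{j=0}^a(-1)^j\binom aj\frac{\Gamma(y+j)}{\Gamma(y+z+j)}=\frac{z(z+1)\cdots(z+a-1)}{(2\pi i)^a}\cdot\frac{\zeta(1-z-a)}{\zeta(1+z+a)}.
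\]
The first factor on the right is $i^a\zeta_\C(1-z)/\zeta_\C(1-z-a)$, and $\zeta_\C(1-z-a)=\zeta(1-z-a)\zeta(2-z-a)$.
\end{proof}

\subsection{Case $(\mathrm{PS}_2)$}

On $\U(2)$ we have $M_{(1,1)}=\frac14(\phi_0-\phi)$, where
\[
\phi=\det x+\det x^{-1},\qquad\phi_0=(R_1+R_2)/\det x,\qquad R_j=x_{j1}^2+x_{j2}^2.
\]
Put $\Lambda_0(\s)=\zeta(2+s_1)\zeta(2+s_2)\zeta(1+s)\zeta(1+s_1-s_2)$, so that $\Lambda(\mu^+)=\frac{1+s}{2\pi}\Lambda_0(\s)$.

Apply \eqref{E:FE} along $w_2w_1w_2$, which sends $\s$ to $(-s_2,-s_1)$. The functions $\det x^{\pm1}$ are both multiplied by $\varrho_1(s_2)\varrho_0(s)\varrho_1(s_1)$. The first step turns $\phi_0$ into a multiple of $(R_2-R_1)/\det x$, which has $1$-weights $\pm2$. The third step turns it back. So $\phi_0$ is multiplied by $\varrho_1(s_2)\varrho_2(s)\varrho_1(s_1)$. Hence both $\Lambda_0(\s)J_\s(\phi)$ and $\Lambda(\mu^+)J_\s(\phi_0)$ are invariant under $\s\mapsto(-s_2,-s_1)$.

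This substitution sends $s$ to $-s$, and $\mu^+$ to a Weyl conjugate of $\mu^-$. Subtracting the two instances of \eqref{E:shift} gives
\[
\Psi_\pi=-\tfrac12\Lambda_0(\s)J_\s(\phi)|_{T^+}.
\]
The Weyl elements fixing the signs of $\chi$ are generated by $w_1$ and $w_2w_1w_2$, and they preserve $\Psi_\pi$. By unitarity the same formula therefore holds with $-\bar\s$ in place of $\s$. We have $\Lambda_0(\s)\Lambda_0(-\s)=L(1,\pi,\Ad)$ and $\int|\phi|^2=2$. So \eqref{E:recipe} gives $\Delta\<W,W\>=\frac12L(1,\pi,\Ad)$, as required.

\subsection{Case $(\mathrm{Si})$}

Here $M_\kappa=C_{11}^\varepsilon p^b$ with $p=\det C$, and $\mu-\kappa=(\frac{1-m}2+s,\frac{1-m}2-s)$. Apply Lemma \ref{L:rankone} with $\gamma=2$, $a=b$ and $p'=C_{11}D_{22}-C_{12}D_{21}$. The new parameter is $\s^-=(s-\frac{m-1}2,s+\frac{m-1}2)$, for which $z_1=1-m$. We have $z+a=\mu_2=1-\mu_1$, and so
\[
\Lambda(\mu)h(0,1)=i^b\zeta(2)\mathcal L(s),\qquad\mathcal L(s)=\zeta_\C(s+\tfrac{m+1}2)\,\zeta(1+\varepsilon+2s).
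\]
The $1$-weights of $p$, $C_{11}$ and $p'$ lie in $\{0\}$, $\{\pm1\}$ and $\{0,\pm2\}$, respectively. By \eqref{E:DS}, only the component of $1$-weight $m$ contributes to $J_{\s^-}$. This component comes from the term $h(0,1)C_{11}^\varepsilon p'^b$ alone. Let $\phi$ be the sum of the components of $C_{11}^\varepsilon p'^b$ of $1$-weights $m$ and $-m$. From \eqref{E:shift} and \eqref{E:DS} we obtain, on $T^+$,
\begin{equation}\label{E:Si}
\Psi_\pi=i^b\zeta(2)\mathcal L(s)J_{\s^-}(\phi)=i^b\zeta(2m)\mathcal L(s)J_{w_1\s^-}(\phi).
\end{equation}
This holds for $s$ in general position, hence for all $s$ with $|\Re s|<1/2$.

To compute $\phi$, let $y^\pm$ be the unit vector $2^{-1/2}(1,\mp i)x$, which has $1$-weight $\pm1$. Using $\bar x={}^tx^{-1}$, we find that the extreme components of $C_{11}$ and of $p'$ are
\[
\frac i{2\sqrt2}\Bigl(y_1^\pm\mp\frac{iy_2^\pm}{\det x}\Bigr)\qquad\text{and}\qquad\frac i4\cdot\frac{(y_1^\pm)^2+(y_2^\pm)^2}{\det x}.
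\]
Thus $\phi$ involves only $\tau_\lambda$ and its dual, and its $\tau_\lambda$-component is an image of $P_\lambda$. Moreover $\phi(\bar x)=(-1)^{b+\varepsilon}\phi(x)$ and
\[
\int_{\U(2)}|\phi|^2=2\cdot16^{-b}4^{-\varepsilon}N(P_\lambda)=2^{1-2m}N(P_\lambda).
\]

Embed $\pi$ in $I(\chi)=\sgn^{b+\varepsilon}|\ |^{s+(m-1)/2}\times\sgn^b|\ |^{s-(m-1)/2}\rtimes\sigma$. The section $f$ extending $\phi$ lies in $\pi$, because $\phi$ has $1$-weights $\pm m$. It is on the prescribed line. By unitarity, either $-\bar s=s$, or $m$ is even and $-\bar s=-s$. In both cases $\WW_\mu$ is unchanged by $s\mapsto-\bar s$. So by \eqref{E:Si} we may apply \eqref{E:recipe} with $A=i^b\zeta(2m)\mathcal L(s)$ and $A'=i^b\zeta(2)\mathcal L(-\bar s)$. Since
\[
L(1,\pi,\Ad)=\zeta(2)\zeta_\C(m)\mathcal L(s)\mathcal L(-s),
\]
we get $\Delta\<W,W\>=2^{-m}N(P_\lambda)L(1,\pi,\Ad)$. This is the required value, as $m=\lambda_1+b$.

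\subsection{Cases $(\mathrm{Kl}_0)$, $(\mathrm{Kl}_1)$ and $(\mathrm{DS})$}

For $l\le m$ and $P$ homogeneous of degree $m-l$, put $\phi_{l,P}(x)=\det(x)^lP(x_{21},x_{22})$. This function has $2$-weight $m$, and $P\mapsto\phi_{l,P}$ is an embedding of $\tau_{(m,l)}$. Put
\[
\mathcal L_l(s)=\zeta_\C(m+s)\zeta(2+s-l),\qquad\mathbf W_{s,l}(P)=\zeta(2)\mathcal L_l(s)J_{(s,1-m)}(\phi_{l,P}).
\]

\begin{lemma}\label{L:even}
We have $\mathbf W_{s,l}(P)=\mathbf W_{-s,l}(P)$.
\end{lemma}

\begin{proof}
First let $l=m-\varepsilon$ with $\varepsilon\in\{0,1\}$, and apply \eqref{E:FE} along $w_1w_2w_1$. If $\varepsilon=1$, the first step replaces $x_{2j}$ by $ix_{1j}$, up to the factor $\varrho_1$, and the third step reverses this. So at the second step the $2$-weight is $l$ in both cases. The total factor is
\[
\varrho_\varepsilon(s+m-1)\,\varrho_l(s)\,\varrho_\varepsilon(s+1-m)=\mathcal L_l(-s)/\mathcal L_l(s),
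\]
which proves the claim for these $l$.

To pass from $l$ to $l-2$, let $X_-=\sm1{-i}{-i}{-1}$ in the complexified Lie algebra of $[\SL_2,1_2]$. It is a root vector for the lowest root $(-2,0)$ of the compact torus. Apply it to the section with parameter $(s,1-m)$ extending the lowest weight vector $\phi_{l,Y^{m-l}}$. The result is a lowest weight vector of type $(m,l-2)$. So on $\U(2)$ it equals $\det(x)^{l-2}R(x_{12},x_{22})$, with $R$ homogeneous of degree $m-l+2$. Its $2$-weights are at most $m$, and they are congruent to $m$ modulo $2$. Its component of $2$-weight $m$ is $R(0,1)\phi_{l-2,Y^{m-l+2}}$. Evaluating at the identity, which is a computation in $\SL_2$, gives $R(0,1)=s+2-l$. By \eqref{E:DS},
\[
X_-\mathbf W_{s,l}(Y^{m-l})=2\pi\,\mathbf W_{s,l-2}(Y^{m-l+2}).
\]
The lemma follows by induction and $\U(2)$-equivariance.
\end{proof}

Let $\kappa=(m,\kappa_2)$ and $\mu=(1,s+\kappa_2)$, so that $\mu-\kappa=(1-m,s)$. Apply Lemma \ref{L:rankone} to $M_\kappa$ with $\gamma=1$, $R=(\det C)^{\kappa_2}$, $p=C_{11}$, $p'=-C_{21}$ and $a=m-\kappa_2$. The new parameter is $(s,1-m)$, and
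\[
\Lambda(\mu)h(0,1)=i^a\zeta(2)\zeta_\C(m+s)\zeta(2+s+\kappa_2).
\]
By \eqref{E:DS}, only the component of $2$-weight $m$ contributes. It comes from the term $h(0,1)(-C_{21})^a(\det C)^{\kappa_2}$. The components of $2$-weight $1$ of $C_{21}$ and of $\det C$ are $\frac i2x_{21}$ and $\frac14((x_{21}^2+x_{22}^2)/\det x-\det x)$. So \eqref{E:shift} becomes
\begin{equation}\label{E:Kl}
t^\kappa\WW_{(1,s+\kappa_2)}(t)=2^{-m-\kappa_2}\sum_{j=0}^{\kappa_2}(-1)^j\binom{\kappa_2}j\frac{\zeta(2+s+\kappa_2)}{\zeta(2+s+\kappa_2-2j)}\,\mathbf W_{s,2j-\kappa_2}\bigl(X^a(X^2+Y^2)^{\kappa_2-j}\bigr)(t).
\end{equation}
We specialize this identity in each case.
\begin{itemize}
\item In Case $(\mathrm{Kl}_0)$ we have $\kappa_2=0$, and there is only one term.
\item In Case $(\mathrm{Kl}_1)$ we have $\kappa_2=1$. Subtract from \eqref{E:Kl} the same identity for $-s$. By Lemma \ref{L:even}, the terms with $j=0$ cancel. For $j=1$ the quotient of zeta factors is $(1+s)/2\pi$.
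\item In Case (DS) we have $\kappa_2=b$, and we let $s\to-b$. By Lemma \ref{L:even}, each $\mathbf W_{s,2j-b}$ tends to the finite value $\mathbf W_{b,2j-b}$. The quotient of zeta factors vanishes for $j\ge1$.
\end{itemize}
Put $l=\lambda_2$, and put $s=b$ in Case (DS). In all three cases we obtain
\begin{equation}\label{E:Kl2}
\Psi_\pi=\pm2^{-m-b}\,\mathbf W_{s,l}(P_\lambda)|_{T^+},
\end{equation}
with the minus sign exactly in Case $(\mathrm{Kl}_1)$.

In all three cases $\pi$ is a subrepresentation of $\sgn^l|\ |^s\rtimes\sigma D_m$ for some $\sigma$. In Case (DS) this is the standard embedding of the (limit of) discrete series with Blattner parameter $(m,-b)$ into $\sgn^b|\ |^b\rtimes\sigma D_m$; see \cite{Mu}. Hence $\pi\subset I(\chi)$ with $\chi_1=\sgn^l|\ |^s$ and $\chi_2=\sgn^m|\ |^{m-1}$.

Let $f_1\in I(\chi)$ extend $\phi_{l,P_\lambda}$. It lies in $\sgn^l|\ |^s\rtimes\sigma D_m$, because it has $2$-weight $m$. It then lies in $\pi$, because $\tau_\lambda$ occurs only once in this induced representation. Put $f=f_1+\pi(g_{-1})f_1$, which is on the prescribed line. The second summand has $2$-weight $-m$. So it is orthogonal to $f_1$ on $\U(2)$, and by \eqref{E:DS} it contributes to neither $W_f$ nor $W_{f'}$ on $G_1$.

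By unitarity $-\bar s=\pm s$. By \eqref{E:Kl2}, \eqref{E:DS} and Lemma \ref{L:even}, we may apply \eqref{E:recipe} with
\[
A=\pm2^{-m-b}\zeta(2m)\mathcal L_l(s),\qquad A'=\pm2^{-m-b}\zeta(2)\mathcal L_l(-\bar s),\qquad\int_{K_1}|f|^2=2N(P_\lambda),
\]
where the two signs are equal. We obtain
\[
\Delta\<W,W\>=2^{-m-2b}\,\zeta(2)\zeta_\C(m)\,\mathcal L_l(s)\mathcal L_l(-s)\,N(P_\lambda).
\]
In Cases $(\mathrm{Kl}_0)$ and $(\mathrm{Kl}_1)$ we have $b=0$ and $L(1,\pi,\Ad)=\zeta(2)\zeta_\C(m)\mathcal L_l(s)\mathcal L_l(-s)$. In Case (DS),
\begin{align*}
L(1,\pi,\Ad)&=\zeta(2)^2\zeta_\C(m)\zeta_\C(b+1)\zeta_\C(m+b)\zeta_\C(m-b),\\
\mathcal L_{-b}(b)\mathcal L_{-b}(-b)&=2^b\,\zeta(2)\zeta_\C(b+1)\zeta_\C(m+b)\zeta_\C(m-b).
\end{align*}
In all three cases $\Delta\<W,W\>=2^{-m-b}N(P_\lambda)L(1,\pi,\Ad)$, with $m=\lambda_1$. This proves Proposition \ref{P:local}, and with it Theorem \ref{T:main}.\qed

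\end{document}
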